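# Complements on potentially log canonical threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pair is potentially log canonical if its anti-log canonical divisor is pseudoeffective and its asymptotic base locus is log canonical. Such a pair need not have a complement, and its anticanonical minimal model program need not exist. We prove that a threefold pair is potentially log canonical exactly when it has a complement with a nef part. In every dimension, we show that the anticanonical minimal model program with scaling can be run after a finite enlargement of the boundary. As applications, we obtain numerical nonvanishing for potentially log canonical threefolds and a generization result for threefolds of Calabi–Yau type.

## 1. Introduction

Let $(X,B)$ be a complex projective log canonical pair with rational boundary, and put $L=-(K_X+B)$. Following Choi and Park [CP16], the pair is *potentially log canonical* if $L$ is pseudoeffective and
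$$\sigma_E(L)\le A_{X,B}(E)$$
for every prime divisor $E$ over $X$. Here $\sigma_E$ is Nakayama's asymptotic order of vanishing and $A_{X,B}$ is the log discrepancy. This holds if $L$ is nef. It also holds if $(X,B)$ is of *Calabi–Yau type*, that is, if $(X,B+D)$ is log canonical for some effective $D\sim_{\mathbb Q}L$.

These two sources of examples can be combined. A *generalized complement* of $(X,B)$ is a generalized log canonical pair $(X,B^+ +\mathbf M)$ with
$$B^+\ge B,\qquad K_X+B^+ +\mathbf M_X\sim_{\mathbb Q}0,$$
where $\mathbf M$ is given by a nef $\mathbb Q$-divisor on some birational model of $X$. The problem is whether every potentially log canonical pair arises in this way. The hypothesis involves infinitely many linear systems and infinitely many models, while the conclusion takes place on a single model. Our main result solves the problem for threefolds.

**Theorem 1.1.** *Let $(X,B)$ be a projective log canonical pair of dimension at most three. The following are equivalent.*

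1. *$(X,B)$ is potentially log canonical.*
2. *There is a projective $\mathbb Q$-factorial dlt pair $(Y,C)$, birational to $X$, such that $A_{Y,C}\le A_{X,B}$ and $-(K_Y+C)$ is nef.*
3. *$(X,B)$ has a generalized complement.*

The nef part cannot be omitted (Example 6.1).

For surfaces, the theorem follows from the Zariski decomposition. The closest earlier results concern potentially *klt* pairs. Choi and Park proved that these are of Fano type when $L$ is big [CP16]. Choi, Jang, Kim and Lee constructed the $L$-MMP with scaling for such pairs and obtained anticanonical minimal models in dimension two [CJKL]. Kim and Lee study this program assuming a birational Zariski decomposition [KL26]. In the log canonical case even the first step of the program may fail to exist (Example 6.2). Our second result removes this obstruction in every dimension.

**Theorem 1.2.** *Let $(X,B)$ be potentially log canonical. There are a projective birational morphism $\pi\colon Y\to X$ and a $\mathbb Q$-factorial dlt potentially log canonical pair $(Y,C)$ with*
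$$K_Y+C\ge\pi^*(K_X+B),$$
*for which the $-(K_Y+C)$-MMP with scaling of any ample divisor can be run. All pairs in this program are dlt. Either it ends with $-(K_Y+C)$ nef, or its scaling numbers tend to zero.*

We prove termination only in dimension at most three. Thus we do not obtain Theorem 1.1 in higher dimensions.

Lazić, Matsumura, Peternell, Tsakanikas and Xie proved numerical nonvanishing for threefold pairs with $L$ nef [LMPTX23]. Theorem 1.1 extends their result.

**Corollary 1.3.** *If $(X,B)$ is a $\mathbb Q$-factorial potentially log canonical threefold pair, then $-(K_X+B)$ is numerically equivalent to an effective divisor.*

Schwede and Smith asked how far Frobenius splitting modulo primes forces Calabi–Yau type in characteristic zero [SS10]. The next corollary describes what follows from the existence of complements alone, with no splitting assumption.

**Corollary 1.4.** *Let $T$ be an integral scheme of finite type over $\mathbb Z$ or $\mathbb C$, with generic point of characteristic zero. Let $(\mathcal X,\mathcal B)\to T$ be a projective family whose geometric generic fiber $(X,B)$ is a log canonical threefold pair. If the geometric fibers over a dense set of closed points are of Calabi–Yau type, then $(X,B)$ has a generalized complement.*

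### 1.1. Outline

Section 2 introduces potentials, which are limits of log discrepancy functions. In Section 3 we show that small values of a potential can be lowered to zero. We do this as often as possible and prove that the resulting zero set lives on one dlt model. Section 4 proves termination for threefolds. Section 5 contains the proofs of the main theorems, and Section 6 gives examples and a question.

Raising coefficients close to one by means of the ACC comes from the theory of complements of Shokurov and Birkar; see [Bir19]. The use of complements to control limits of valuations is due to Xu and Blum–Liu–Xu [Xu20, BLX22]. Section 4 adapts Shokurov's special termination [Fuj07] to a program in which discrepancies decrease. Bounds on Cartier indices are also central to the termination results in [Sho96, HLZ25, HW26].

## 2. Preliminaries

We work over $\mathbb C$ and use the terminology of [KM98]. Varieties are normal and projective unless a statement is local. Boundaries are rational.

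### 2.1. Valuations

A *valuation* means a nontrivial real valuation of the function field with finite log discrepancy on a smooth model. We identify a prime divisor $E$ with $\operatorname{ord}_E$. The set of valuations with $A_{V,C}=0$ is denoted by $\operatorname{LC}(V,C)$. For an lc pair, these valuations are quasi-monomial.

Let $V$ be klt. We use the following standard facts [JM12, BdFFU15].

- If $D$ is a $\mathbb Q$-Cartier divisor on a birational model, then $|v(D)|\le cA_V(v)$ for a constant $c$. In particular, the log discrepancies of two klt models bound each other up to constants.
- The set $\{A_V\le1\}$, together with the trivial valuation, is compact. The functions $v\mapsto v(D)$ are continuous on it.
- On a monomial cone of a log resolution, the log discrepancy is linear. The function $v(D)$ is concave there if $D$ is an effective $\mathbb Q$-Cartier divisor on $V$.

We say that $f_i\to f$ *uniformly* if $|f_i-f|\le\epsilon_iA_V$ with $\epsilon_i\to0$. This does not depend on the klt model.

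### 2.2. Weights and potentials

**Definition 2.1.** A *weight* of class $\alpha\in N^1(V)_{\mathbb R}$ on a klt variety $V$ is a uniform limit of functions $v\mapsto v(\Delta_i)$, where the $\Delta_i$ are effective $\mathbb Q$-Cartier $\mathbb Q$-divisors and $[\Delta_i]\to\alpha$.

We record three elementary properties.

**(W1)** If $\mathfrak a\otimes\mathcal O(G)$ is globally generated, then $v(\mathfrak a)$ is a weight of class $[G]$. Indeed, the free parts of $N$ general members form an snc divisor on a log resolution of $\mathfrak a$. So their average approximates $v(\mathfrak a)$ with error $O(A_V/N)$.

**(W2)** Let $V$ be $\mathbb Q$-factorial and $D\ge0$. If $\psi(E)\ge\operatorname{coeff}_ED$ for all components $E$ of $D$, then $\psi-v(D)$ is a weight of class $\alpha-[D]$.

**(W3)** Let $V\dashrightarrow V'$ be a birational contraction of $\mathbb Q$-factorial varieties. By the negativity lemma, the function $v(D)-v(D')$, where $D'$ is the pushforward, depends only on $[D]$, and it does so linearly. Hence, if $V'$ is klt and $\psi$ has class $[D]$, then $\psi-v(D)+v(D')$ is a weight on $V'$ of class $[D']$.

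The next lemma is a valuative form of Demailly's approximation; compare [JM12, Hu14].

**Lemma 2.2.**

1. *Let $\psi$ be a weight of class $\alpha$ on a smooth variety $W$. There are ideals $\mathfrak j_m$ with $\mathfrak j_{2m}\subset\mathfrak j_m^2$ and*
$$\psi(v)-A_W(v)/m\le v(\mathfrak j_m)/m\le\psi(v).$$
*Moreover, $\mathfrak j_m\otimes\mathcal O(G_m)$ is globally generated for divisors $G_m$ with $[G_m]/m\to\alpha$.*
2. *A monotone net of weights with bounded, convergent classes converges uniformly to a weight.*
3. *The infimum of a nonempty family of weights of the same class is a weight.*

*Proof.* Suppose that $\psi\le\psi'$ and $t<t'$. If $\Delta,\Delta'$ are sufficiently good approximations of $\psi,\psi'$, then $\mathcal J(t'\Delta')\subset\mathcal J(t\Delta)$. Indeed, if $v(\Delta')\ge v(\Delta)-\epsilon A_W(v)$, then
$$v(f)+A_W(v)>t'v(\Delta')\quad\Longrightarrow\quad(1+\epsilon t')\bigl(v(f)+A_W(v)\bigr)>t'v(\Delta).$$
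By Noetherianity, $\mathcal J(t\Delta)$ is therefore a fixed ideal $\mathfrak j_m$ when $t>m$ is close to $m$ and $\Delta$ is close enough to $\psi$, depending on $t$. This ideal decreases when $\psi$ increases. Subadditivity, the inequalities
$$tv(\Delta)-A_W(v)\le v(\mathcal J(t\Delta))\le tv(\Delta),$$
and uniform global generation [Laz04, §§9.4–9.5] give (1).

For (2), pull back to a resolution. For fixed $m$, one divisor $G_m$ gives global generation for the whole net. The spaces $H^0(\mathfrak j_m\otimes\mathcal O(G_m))$ are monotone, so they stabilize. All sufficiently late weights then differ by at most $A_W/m$.

For (3), it suffices by (2) to treat two weights. After adding small general ample divisors, their approximations become $\mathbb Q$-linearly equivalent. Apply (W1) to the base ideal of the pencil they span. ∎

In particular, if $L$ is pseudoeffective and $H$ is ample, then $\sigma_v(L+sH)$ is a weight. It converges uniformly to the weight $\sigma_v(L)$ as $s\downarrow0$.

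**Definition 2.3.** Let $(V,C)$ be lc, with $V$ klt. A *potential* on $(V,C)$ is a nonnegative function
$$a=A_{V,C}-\psi,$$
where $\psi$ is a weight. It is *anticanonical* if $\psi$ has class $-(K_V+C)$. It has a *gap* if there is $\delta>0$ such that no prime divisor $E$ over $V$ has $0<a(E)<\delta$. We write
$$Z(a)=\{a=0\},\qquad Z_1(a)=Z(a)\cap\{A_V=1\}.$$

By Lemma 2.2(1), nonnegativity can be checked on prime divisors. Always $\operatorname{LC}(V,C)\subset Z(a)$.

The function $\varphi=A_V-a$ is continuous on $\{A_V\le1\}$, and $\varphi\le A_V$. This gives the following compactness property.

**(C)** The set $Z_1(a)$ is compact. Every sequence with $A_V(v_i)=1$ and $a(v_i)\to0$ has a subnet converging to a point of $Z_1(a)$.

**Lemma 2.4.** *Let $v\in Z(a)$ be quasi-monomial and let $\delta>0$. Inside some monomial cone of a log resolution of $(V,C)$, the valuation $v$ is a positive combination of prime divisors $E_j$ with $a(E_j)<\delta$.*

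*Proof.* Choose a cone in which the weights of $v$ are positive and linearly independent over $\mathbb Q$. The function $a$ is convex and homogeneous there, hence Lipschitz on a conical neighborhood of $v$. By Kronecker's theorem, $v$ is a positive combination of lattice points arbitrarily close to the ray $\mathbb R_{>0}v$. Take the corresponding primitive vectors. ∎

### 2.3. Raising coefficients on a birational model

Fix a dimension $n$ and a finite set $I\subset[0,1]$ containing $0$ and $1$. The ACC for log canonical thresholds and the global ACC [HMX14, Theorems 1.1 and 1.5] give $\delta=\delta(n,I)\in(0,1/2)$ with the following property.

**(ACC)** Let $Y$ be $\mathbb Q$-factorial of dimension $n$. Let $C$ have coefficients in $I$, and let $\Gamma\le\lfloor C\rfloor$ be reduced. If $(Y,C-\delta\Gamma)$ is lc, then $(Y,C)$ is lc. Furthermore, no extremal ray $R$ defining a contraction of fiber type satisfies
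$$(K_Y+C-\delta\Gamma)\cdot R\le0<(K_Y+C)\cdot R.$$

For the second assertion, apply the global ACC to the numerically trivial intermediate pair on a general fiber.

**Lemma 2.5.** *Let $a$ be a potential on $(V,C)$, where $C$ has coefficients in $I$. Let $F$ be a finite set of prime divisors with $a(E)<\delta$. There are a birational morphism $\pi\colon Y\to V$, with $Y$ $\mathbb Q$-factorial and of Fano type over $V$, and an lc pair $(Y,C_Y)$ with the following properties.*

1. *All exceptional divisors belong to $F$. If $\Gamma$ is the sum of the members of $F$ appearing on $Y$, then $C_Y$ is obtained from the strict transform of $C$ by giving the components of $\Gamma$ coefficient one.*
2. *The divisor $-(K_Y+C_Y)$ is nef over $V$. For sufficiently divisible $m$,*
$$A_{Y,C_Y}=A_{V,C}-\Phi_F,\qquad \Phi_F(v)=v(\mathfrak c^F_m)/m,$$
*where $\mathfrak c_m^F=\{f:E(f)\ge mA_{V,C}(E)\text{ for all }E\in F\}$.*
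3. *Every member of $F$ is an lc place of $(Y,C_Y)$. So is every positive combination of its lc places inside a monomial cone of a log resolution of $(V,C)$.*
4. *If $a$ vanishes on $F$, then $a$ is a potential on $(Y,C_Y)$ and on its dlt modifications. If it was anticanonical, it remains so.*

*Proof.* Let $\Delta_i$ approximate $A_{V,C}-a$. For small $\theta>0$ and $i\gg0$, the pair $(V,(1-\theta)(C+\Delta_i))$ is klt, and the members of $F$ have log discrepancy less than one. Extract the exceptional ones by [BCHM10, Corollary 1.4.3], and define the boundary as in (1). The resulting model is of Fano type over $V$. Run the MMP for its anti-log canonical divisor over $V$, and call the outcome $(Y,C_Y)$.

For $i\gg0$, the crepant boundary on $Y$ of $(V,C+\Delta_i)$ is at least $C_Y-\delta\Gamma$. Hence $A_{Y,C_Y-\delta\Gamma}\ge a\ge0$. By (ACC), the pair $(Y,C_Y)$ is lc.

The MMP preserves relative sections, and $-(K_Y+C_Y)$ is semiample over $V$. This proves (2). On a monomial cone, $A_{V,C}-\Phi_F$ is nonnegative and convex, and it vanishes on $F$. This proves (3). Statement (4) follows from (W2). ∎

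The function $\Phi_F$ increases with $F$. Lemmas 2.4 and 2.5, with a finite subcover, therefore give the following.

**Lemma 2.6.** *Let $Q\subset Z_1(a)$ be a compact set of quasi-monomial valuations, and let $\kappa>0$. There is a finite set $F$ of prime divisors with $a<\delta$ such that $A_{V,C}-\Phi_F<\kappa$ on $Q$.* ∎

### 2.4. Zeros of potentials

We need to know that all zeros are quasi-monomial. This is a case of the strong form of the Jonsson–Mustață conjecture [JM12], on which there is also the recent preprint [ZV26]. We include a proof of the case we use. It rests on two theorems.

- **[Xu20, Theorem 1.1].** On a klt variety, a finite log canonical threshold of a graded sequence of ideals is computed by *some* quasi-monomial valuation.
- **[Bir19, Theorem 1.8].** Let $(Y,\Gamma)$ be lc with $\Gamma$ reduced, let $Y$ be of Fano type over $V$, and let $-(K_Y+\Gamma)$ be nef over $V$. Over any point of $V$ there is an $N$-complement $\Gamma^+\ge\Gamma$, with $N$ depending only on $\dim Y$.

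**Lemma 2.7.** *Every zero $v$ of a potential on $(V,C)$ is quasi-monomial.*

*Proof.* Normalize $A_V(v)=1$, and let $\mathfrak a_\bullet$ be the valuation ideals of $v$. For an effective divisor $\Delta$ we have $w(\Delta)\ge w(\mathfrak a_\bullet)v(\Delta)$. Passing to the limit gives
$$b(w):=A_V(w)-w(\mathfrak a_\bullet)\ge0,\qquad b(v)=0.$$
Thus $v$ computes $\operatorname{lct}(\mathfrak a_\bullet)$, which is a local condition.

We may assume that the center $x$ of $v$ is closed. To see this, lift a transcendence basis of its residue field, pass to the generic fiber of the resulting map, and extend $v$ to the geometric generic fiber. These operations preserve the threshold, the log discrepancy and the Abhyankar property. Then take a klt compactification of a neighborhood of the center.

Choose $k$ with $\mathfrak m_x^{km}\subset\mathfrak a_m$ for all $m$. By (W1) and Lemma 2.2, $b$ is a potential on $(V,0)$. Decrease $\delta$ so that $2\delta<A_V(E)$ for every prime divisor $E$. Call $E$ *small* if $b(E)<\delta$. Every small divisor satisfies
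$$E(\mathfrak m_x)\ge E(\mathfrak a_\bullet)/k\ge A_V(E)/2k.$$

Take $N$ as in Birkar's theorem, with $NK_V$ Cartier. For finite sets $F$ of small divisors, the ideals $\mathfrak c_N^F$ all contain $\mathfrak m_x^{2kN}$. Choose $F$ for which this ideal is minimal. An $N$-complement of the model in Lemma 2.5 gives $D=\frac1N\operatorname{div}(f)$ with $f\in\mathfrak c_N^F$ and $(V,D)$ lc near $x$. By minimality, *every* small divisor is an lc place of $(V,D)$.

By Lemma 2.4 and convexity, the quasi-monomial points of $Z_1(b)$ therefore form the compact set
$$Q=\{w\in Z_1(b):w(D)=1\}.$$
Given $\kappa>0$, choose $F$ as in Lemma 2.6, with model $(Y,\Gamma)$. On $Y$ we can write
$$b(w)=A_Y(w)-\sum_j\bigl(1-b(\Gamma_j)\bigr)w(\Gamma_j)-\psi'(w),\tag{2.1}$$
where $\psi'$ is a weight and all the coefficients $1-b(\Gamma_j)$ are positive.

Apply Xu's theorem to the valuation ideals $\mathfrak b_\bullet$ of $v$ *on $Y$*. We obtain a quasi-monomial $w$ with $w(\mathfrak b_\bullet)=1$ and $A_Y(w)\le A_Y(v)$. Then $w\ge v$ on effective divisors of $Y$, hence on weights. Formula (2.1) gives $0\le b(w)\le b(v)=0$. Consequently
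$$A_Y(w)=A_Y(v),\qquad w(\Gamma_j)=v(\Gamma_j)\ \text{ for all }j.$$
It follows that $w\in Q$ and $\Phi_F(v)=\Phi_F(w)>1-\kappa$. Since $f\in\mathfrak c_N^F$, we get $v(D)\ge\Phi_F(v)>1-\kappa$.

Letting $\kappa\to0$ shows that $v$ is an lc place of $(V,D)$. Hence it is quasi-monomial. ∎

## 3. Enlarging the boundary

This section works in any dimension. We first construct an anticanonical potential with a gap, and then realize its zero set on a dlt model.

### 3.1. Potentials with a gap

Fix a $\mathbb Q$-factorial dlt pair $(X,B)$ and an ample divisor $H$. Put $L=-(K_X+B)$, and take $\delta$ as in (ACC) for the coefficients of $B$.

**Lemma 3.1.** *For each rational $s>0$ there is $\kappa>0$ with the following property. Let $a$ be an anticanonical potential on $(X,B)$, and let $\pi\colon(Y,C)\to X$ be a model from Lemma 2.5. Suppose that $A_{Y,C}<\kappa$ on $Z_1(a)$. Then there are $\eta>0$ and a klt pair $(Y,\Theta)$, with $\Theta$ big, such that*
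$$K_Y+\Theta\equiv\eta\bigl(-(K_Y+C)+s\pi^*H\bigr).$$

*Proof.* Choose a rational $\kappa\le1/4$ with $sH-4\kappa K_X$ ample. For all sufficiently small $\eta>0$,
$$a\ge\eta(A_{Y,C}-\kappa A_X).\tag{3.1}$$
Otherwise there is a sequence with $A_X(v_i)=1$, $a(v_i)\to0$ and $A_{Y,C}(v_i)\ge\kappa$. Since $A_X-A_{Y,C}$ is continuous, this contradicts (C).

Take such a rational $\eta<1$ and put $\theta=2\kappa\eta$. Then $(1+\eta)(1-\theta)\ge1$. Let $\Delta_i$ approximate $A_{X,B}-a$, and define
$$K_Y+\Theta_i=(1+\eta)\pi^*\bigl(K_X+(1-\theta)(B+\Delta_i)\bigr)-\eta(K_Y+C).$$
The functions $A_{Y,\Theta_i}$ converge uniformly to
$$(1+\eta)\bigl((1-\theta)a+\theta A_X\bigr)-\eta A_{Y,C},$$
which is at least $\kappa\eta A_X$ by (3.1).

The divisor $\Theta_i$ is effective away from $\Gamma$. Along a component $E$ of $\Gamma$, its limiting coefficient tends to $1-a(E)>0$ as $\eta\to0$. Thus $(Y,\Theta_i)$ is klt for small $\eta$ and $i\gg0$.

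The class of $K_Y+\Theta_i$ converges to
$$\eta\bigl(-(K_Y+C)+2\kappa(1+\eta)\pi^*K_X\bigr).$$
For $i\gg0$, the required class differs from that of $K_Y+\Theta_i$ by the pullback of an ample class. Add a general representative of this pullback to $\Theta_i$. ∎

For a finite set $F$ of prime divisors over $X$ and rational $s>0$, define
$$\psi_{F,s}(v)=\inf\{v(D):0\le D\equiv L+sH,\ E(D)\ge A_{X,B}(E)\text{ for all }E\in F\}.$$
The infimum of the empty set is $+\infty$. We call $F$ *admissible* if $\psi_{F,s}\le A_{X,B}$ for every $s$. These functions increase when $F$ increases or $s$ decreases. The empty set is admissible exactly when $(X,B)$ is potentially log canonical.

**Proposition 3.2.** *Let $a$ be an anticanonical potential on $(X,B)$. Every finite set $F$ of prime divisors with $a(E)<\delta$ is admissible.*

*Proof.* Fix $s$. By Lemmas 2.6 and 2.7, we may enlarge $F$ so that its model $\pi\colon(Y,C)\to X$ satisfies the hypothesis of Lemma 3.1. Put $L_Y=-(K_Y+C)$ and $H_Y=\pi^*H$. By [BCHM10], an $(L_Y+sH_Y)$-MMP ends with a good minimal model or a Mori fiber space $Y'$. We denote pushforwards to $Y'$ by primes.

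Let $\Delta_i$ approximate $A_{X,B}-a$, and let $B_i$ be the crepant boundary on $Y$ of $(X,B+\Delta_i)$. The class of $K_Y+B_i$ tends to zero. By (W3), $A_{Y',B_i'}\to a$. Since $B_i'\ge C'-\delta\Gamma'$ for $i\gg0$, the pair $(Y',C'-\delta\Gamma')$ is lc and its anti-log canonical divisor is pseudoeffective. By (ACC), $(Y',C')$ is lc.

Suppose that $Y'$ is a Mori fiber space with ray $R$. Since $H'\cdot R\ge0$, we have
$$(K_{Y'}+C'-\delta\Gamma')\cdot R\le0<(K_{Y'}+C')\cdot R.$$
This contradicts (ACC). Hence $L'+sH'$ is numerically equivalent to a semiample divisor.

Let $p,q$ be the maps from a common resolution to $Y,Y'$. Write
$$p^*(L_Y+sH_Y)=q^*(L'+sH')+N,\qquad N\ge0.$$
Since $H_Y$ is nef, the negativity lemma gives $p^*H_Y\le q^*H'$. Therefore
$$v(N)\le v(p^*L_Y-q^*L')=A_{Y,C}(v)-A_{Y',C'}(v)\le A_{Y,C}(v).\tag{3.2}$$
For each $v$ there is thus an effective $D_Y\equiv L_Y+sH_Y$ with $v(D_Y)\le A_{Y,C}(v)$.

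The divisor $D_Y+K_Y+C-\pi^*(K_X+B)$ is effective and numerically trivial over $X$. So it is the pullback of an effective $D\equiv L+sH$. By Lemma 2.5, $E(D)\ge A_{X,B}(E)$ for $E\in F$, while $v(D)\le A_{X,B}(v)$. ∎

**Corollary 3.3.** *If $(X,B)$ is potentially log canonical, it carries an anticanonical potential with a gap.*

*Proof.* By Zorn's lemma, there is a maximal set $\Sigma$ of prime divisors all of whose finite subsets are admissible. By Lemma 2.2,
$$\psi=\sup\{\psi_{F,s}:F\subset\Sigma\text{ finite},\ s>0\}$$
is a weight of class $L$. The potential $a=A_{X,B}-\psi$ vanishes on $\Sigma$. If $a(E)<\delta$, Proposition 3.2 applies to every finite subset of $\Sigma\cup\{E\}$. Hence $E\in\Sigma$ and $a(E)=0$. ∎

### 3.2. Realizing the zero set

Let $(Y,C)$ be $\mathbb Q$-factorial dlt and let $S$ be a component of $\lfloor C\rfloor$. Write $K_S+C_S=(K_Y+C)|_S$. When necessary, we replace $S$ by a small dlt $\mathbb Q$-factorialization.

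Any prime divisor $u$ over $S$ is a component of $S\cap E$ on some log resolution of $(Y,C)$. Let $E_k$ be the monomial valuation at the generic point of $u$ with weight $1$ on $E$ and weight $k$ on $S$. We call these prime divisors *lifts* of $u$. They have the same center on $Y$ as $u$, and
$$A_{Y,C}(E_k)=A_{S,C_S}(u).$$

**Lemma 3.4.** *A potential $a=A_{Y,C}-\psi$ induces a potential $a_S=A_{S,C_S}-\psi_S$, where the class of $\psi_S$ is the restriction of that of $\psi$. It has the following properties.*

1. *For lifts $E_k$ of $u$, the numbers $a(E_k)$ decrease to $a_S(u)$. In particular, $a_S$ does not depend on the model, and it has a gap if $a$ does.*
2. *If $Z(a_S)=\operatorname{LC}(S,C_S)$, then every zero of $a$ whose center lies in $S$ is an lc place of $(Y,C)$.*

*Furthermore, $\psi$ vanishes on valuations whose center contains an lc center of $(Y,C)$.*

*Proof.* Take a log resolution $W\to Y$ that is an isomorphism over the generic points of the lc centers, and apply Lemma 2.2. Since $\psi$ vanishes on lc places, each $\mathfrak j_m$ is trivial at those generic points. This proves the last assertion. It also lets us define
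$$\psi_S(u)=\sup_{m=2^j}u(\mathfrak j_m|_{S_W})/m,$$
where $S_W$ is the strict transform of $S$.

This limit is uniform by Lemma 2.2. Take averages of general members of the systems given by the $\mathfrak j_m$, divide by $m$, and push them to $Y$. By (W1) and (W3), we obtain effective divisors $D_m$ not containing $S$ such that $D_m$ approximates $\psi$ and $D_m|_S$ approximates $\psi_S$.

The numbers $E_k(\mathfrak j_m)$ increase to $u(\mathfrak j_m|_{S_W})$. Interchanging the two suprema proves (1), and hence $a_S\ge0$.

For (2), suppose that $w\in Z(a)$ is centered in $S$ and is not an lc place. Then $\psi(w)>0$. Put $\Gamma=\lfloor C\rfloor-S$ and choose an integer $e$ with $e\psi(w)>w(\Gamma)$. For small rational $\epsilon>0$ and $m\gg0$, the pair
$$(Y,\ C-\epsilon\Gamma+(1+e\epsilon)D_m)$$
has negative log discrepancy at $w$. By inversion of adjunction, its restriction to $S$ is not klt. Taking $m$ large, we find $u_\epsilon$ with $A_S(u_\epsilon)=1$ and
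$$a_S(u_\epsilon)+\epsilon\,u_\epsilon(\Gamma|_S)\le e\epsilon\,\psi_S(u_\epsilon)+\epsilon^2.$$

By (C), there is $u_0\in Z(a_S)$ with $u_0(\Gamma|_S)\le e\psi_S(u_0)$. By hypothesis $u_0$ is an lc place, so $\psi_S(u_0)=0$ and therefore $u_0(\Gamma|_S)=0$. This is impossible, because $(S,C_S-\epsilon\Gamma|_S)$ is klt. ∎

**Proposition 3.5.** *Let $a$ be a potential with a gap on a $\mathbb Q$-factorial dlt pair $(X,B)$. There is a $\mathbb Q$-factorial dlt pair $(Y,C)$, with a birational morphism to $X$, on which $a$ is a potential and such that*
$$A_{Y,C}\le A_{X,B},\qquad Z(a)=\operatorname{LC}(Y,C).$$
*If $a$ is anticanonical on $(X,B)$, it is anticanonical on $(Y,C)$.*

*Proof.* We use induction on the dimension. On a curve, $a$ vanishes at finitely many points, and we give these coefficient one.

Fix $v\in Z_1(a)$. By Lemmas 2.4 and 2.7 and the gap, $v$ is a positive combination of prime divisors on which $a$ vanishes. Lemma 2.5 and a dlt modification give a pair $(Y,C)$ on which $a$ is a potential and $v$ is an lc place. Choose a component $S$ of $\lfloor C\rfloor$ containing the center of $v$.

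By induction, $Z(a_S)$ is a union of monomial cones of a log resolution of $(S,C_S)$. Let $u_1,\dots,u_r$ be those of their generating divisors that are not lc places of $(S,C_S)$. By Lemma 3.4(1) and the gap, each $u_j$ has a lift on which $a$ vanishes. Let $F$ be the set of these lifts. They are not lc places of $(Y,C)$. By the last assertion of Lemma 3.4, their centers do not contain the center of $v$.

Apply Lemma 2.5 to $F$ and take a dlt modification. We obtain $(Y_1,C_1)\to(Y,C)$, which we can choose to be an isomorphism near the generic point of the center of $v$. In particular $v(S_1)>0$, where $S_1$ is the strict transform of $S$. Adjunction gives
$$A_{S_1,C_{S_1}}(u)=A_{S,C_S}(u)-u(\mathfrak c_m^F|_S)/m.$$
On the cones making up $Z(a_S)$, this function is nonnegative and convex, and it vanishes on the generators. Thus $Z(a_S)=\operatorname{LC}(S_1,C_{S_1})$. By Lemma 3.4(2), the neighborhood
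$$\{w\in Z_1(a):w(S_1)>0\}$$
of $v$ lies in $\operatorname{LC}(Y_1,C_1)$.

By compactness, $Z(a)$ is a finite union of sets of the form $\operatorname{LC}(Y_1,C_1)$. It is therefore a union of monomial cones on one log resolution of $(X,B)$. Apply Lemma 2.5 to their generators and take a dlt modification. ∎

## 4. The anticanonical minimal model program

Throughout this section, $(Y,C)$ is $\mathbb Q$-factorial dlt and $a$ is an anticanonical potential with a gap such that $Z(a)=\operatorname{LC}(Y,C)$. Put $L=-(K_Y+C)$ and fix an ample divisor $H$.

**Proposition 4.1.** *One can run an $L$-MMP with scaling of $H$,*
$$(Y,C)=(Y_0,C_0)\dashrightarrow(Y_1,C_1)\dashrightarrow\cdots.$$
*Each pair is dlt, carries $a$ as an anticanonical potential, and has $Z(a)$ as its set of lc places. If the program is infinite, its scaling numbers $s_k$ tend to zero.*

*Proof.* Apply Lemma 3.1 with $X=Y$ and $F=\varnothing$. For each rational $s>0$, the class $L+sH$ is a positive multiple of $K_Y+\Theta_s$, where $(Y,\Theta_s)$ is klt and $\Theta_s$ is big. The steps with scaling number greater than $s$ are steps of an MMP with scaling for this pair. By [BCHM10], they exist and are finite in number. No fiber space occurs, since $L$ is pseudoeffective.

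Write $A_k=A_{Y_k,C_k}$. By (W3), $A_k-a$ is a weight on $Y_k$ of class $L_k=-(K_{Y_k}+C_k)$. By the negativity lemma,
$$A_k\ge A_{k+1}\ge a,\tag{4.1}$$
and the first inequality is strict exactly for valuations centered in the exceptional locus of the step.

On $Z(a)$ we have $A_0=0$. So the lc places never change, and each step is an isomorphism at the generic points of their centers. All the pairs are therefore dlt. ∎

**Lemma 4.2.** *Let $b$ be a potential on a $\mathbb Q$-factorial dlt pair $(V,D)$ with $Z(b)=\operatorname{LC}(V,D)$. Put $U=V\setminus\lfloor D\rfloor$. There is $\epsilon>0$ such that:*

1. *$b\ge\epsilon A_V$ on valuations whose center meets $U$;*
2. *only finitely many exceptional prime divisors whose center meets $U$ satisfy $b(E)\le1+\epsilon$.*

*Proof.* The valuations in question are defined by the closed condition $v(\lfloor D\rfloor)=0$, and none is a zero of $b$. So (1) follows from (C). In particular, the prime divisors among them satisfy $b(E)\ge\mu$ for some $\mu\in(0,1)$.

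Apply Lemma 2.2 to the weight of $b$ on a resolution, and put $b_m=A_{V,D}-v(\mathfrak j_m)/m$. By (1), over $U$ we have
$$b\le b_m\le(1+e/m)b,$$
with $e$ independent of $m$. The function $b_m$ is the log discrepancy of an snc sub-pair on a log resolution of $\mathfrak j_m$. Over $U$, a nonmonomial divisor exceptional over this resolution has $b_m\ge1+\mu$. Only finitely many monomial ones have $b_m<2$. Choosing $m$ with $(1+e/m)(1+\mu/2)<1+\mu$ proves (2). ∎

From now on, assume that $\dim Y=3$ and that the program is infinite. All but finitely many steps are flips.

**Lemma 4.3.** *For $k\gg0$, the flipping locus is disjoint from $\lfloor C_k\rfloor$.*

*Proof.* We first make an observation about strata. Let $P$ be a stratum of dimension one or two, with transforms $(P_k,D_k)$ given by adjunction. On a common log resolution, each log discrepancy $A_{P_k,D_k}(u)$ equals $A_k(E)$ for a prime divisor $E$ with the same center as $u$. By (4.1), these numbers do not increase with $k$. They drop when that center lies in the flipping locus.

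By the gap, they are either always zero or bounded below by a fixed positive number. The coefficients allowed by the adjunction formula accumulate only at one. Hence the coefficients of all the $D_k$ belong to a finite set $J$, which we take to contain $0$. Also, $-(K_{P_k}+D_k)$ is pseudoeffective by Lemma 3.4.

*Curves.* If $P$ is a curve, then $P_k\cong P$. The divisors $D_k$ increase, have coefficients in $J$, and have degree at most two. So they stabilize. Fix $j$ such that all steps from $Y_j$ on are flips disjoint from the curve strata.

*Surfaces.* Let $S$ be a surface stratum. For $k\ge j$, the map $S_j\dashrightarrow S_k$ is an isomorphism near $\lfloor D_j\rfloor$.

A prime divisor $u$ with $a_S(u)=0$ has a lift in $Z(a)$, so it is an lc place of $(S_j,D_j)$. Lemmas 2.4 and 2.7 now give $Z(a_S)=\operatorname{LC}(S_j,D_j)$. Thus Lemma 4.2 applies to $a_S$.

Consider a flipped curve $u$ contained in $S_{k+1}$, for $k\ge j$. There are two cases.

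- If $u$ is exceptional over $S_j$, its center lies outside $\lfloor D_j\rfloor$, and $a_S(u)\le1$. Lemma 4.2 leaves finitely many possibilities.
- If $u$ is a curve on $S_j$, its coefficient has increased by at least the smallest positive difference $c$ between elements of $J$. The weight $A_{S_j,D_j}-a_S$ then has value at least $c$ on $u$. Its approximating divisors have bounded degree, so there are again finitely many possibilities.

Each such $u$ occurs only finitely often, because its coefficient in $J$ increases at each occurrence. So eventually $S_{k+1}$ contains no flipped curve.

From then on, $S_k$ is nonpositive on the flipping ray. If it meets the flipping locus, it therefore contains a flipping curve. In that case $S_{k+1}$ is the normalization of the image of $S_k$ under the flipping contraction, and $\rho(S_{k+1})<\rho(S_k)$. This can happen only finitely often. ∎

We use two further results.

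- **Shokurov's index bound** [Sho96, Lemma 4.4.1]; see also [HLZ25, Lemma 2.11]. Fix $\epsilon>0$ and $e$. Suppose that a klt threefold has all log discrepancies at least $\epsilon$, and has at most $e$ exceptional divisors with log discrepancy less than $1+\epsilon$. Then the Cartier indices of its $\mathbb Q$-Cartier Weil divisors are bounded in terms of $\epsilon$ and $e$.
- **Kawamata's length bound** [Kaw91]. If $(V,\Delta)$ is a klt threefold and $-(K_V+\Delta)$ is ample over the base of a nontrivial contraction, then some contracted curve $\ell$ satisfies $-(K_V+\Delta)\cdot\ell\le6$.

**Theorem 4.4.** *In dimension at most three, the program of Proposition 4.1 terminates.*

*Proof.* Only dimension three needs an argument. Suppose that the program is infinite, and put $U_k=Y_k\setminus\lfloor C_k\rfloor$. By Lemma 4.3, there is $j$ such that all later steps are flips inside $U_k$. For $k\ge j$, the valuations centered on $U_k$ are those centered on $U_j$.

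Apply Lemma 4.2 on $Y_j$. Since $A_{Y_k}\ge A_k\ge a$, the threefolds $U_k$ satisfy the hypotheses of the index bound with the same constants. There is therefore an integer $r$ such that $rL_k$ is Cartier on $U_k$ for all $k\ge j$. We also obtain $c>0$ with
$$A_k\ge cA_Y\quad\text{on valuations centered on }U_k.\tag{4.2}$$

Since $L_k+s_kH_k$ is nef, the computation (3.2) gives
$$\sigma_v(L+s_kH)\le A_0(v)-A_k(v).$$
By (W3), $\psi_k=\sigma(L)-(A_0-A_k)$ is a weight on $Y_k$ of class $L_k$. Since $s_k\to0$, Lemma 2.2 gives
$$0\le\psi_k\le\sigma(L)-\sigma(L+s_kH)\le\epsilon_kA_Y,\qquad\epsilon_k\to0.\tag{4.3}$$

Put $\lambda=14r+2$ and choose $k$ with $\lambda\epsilon_k<c$. Let $R$ be the next flipping ray. Choose an effective divisor $D$ approximating $\psi_k$ so closely that $D\cdot R\le\frac12L_k\cdot R$ and $(Y_k,C_k+\lambda D)$ is klt on $U_k$. The second condition can be met by (4.2) and (4.3).

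Every curve $\ell$ in $R$ lies in $U_k$, so $L_k\cdot\ell\le-1/r$. Hence
$$(K_{Y_k}+C_k+\lambda D)\cdot\ell\le(\lambda/2-1)\,L_k\cdot\ell\le-7.$$
This contradicts the length bound for the flipping contraction restricted to $U_k$. ∎

## 5. Proofs of main theorems

*Proof of Theorem 1.2.* A $\mathbb Q$-factorial dlt modification of $(X,B)$ is again potentially log canonical. Apply Corollary 3.3 and Proposition 3.5 to it. The resulting pair $(Y,C)$ carries an anticanonical potential $A_{Y,C}-\psi$. Every weight of class $-(K_Y+C)$ is at least $\sigma(-(K_Y+C))$, so $(Y,C)$ is potentially log canonical. Proposition 4.1 completes the proof. ∎

*Proof of Theorem 1.1.* The implication (1) ⇒ (2) follows from the preceding construction, Theorem 4.4 and (4.1).

Assume (2). Let $p\colon W\to X$ and $q\colon W\to Y$ be a common resolution. Then
$$-p^*(K_X+B)=M+N,\qquad M=-q^*(K_Y+C),$$
where $M$ is nef and $v(N)=A_{X,B}(v)-A_{Y,C}(v)\ge0$. Put $B^+=B+p_*N$, and let $\mathbf M$ be defined by $M$. Then $K_X+B^+ +\mathbf M_X\sim_{\mathbb Q}0$. The generalized log discrepancy function is $A_{Y,C}\ge0$. This proves (3).

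Assume (3), and let $p\colon W\to X$ be a resolution on which $\mathbf M$ is given by a nef divisor $M$. Put
$$N=p^*(B^+-B+\mathbf M_X)-M.$$
The negativity lemma gives $N\ge0$, and generalized log canonicity gives $E(N)\le A_{X,B}(E)$. Since $p^*L\equiv M+N$, the divisor $L$ is pseudoeffective and $\sigma_E(L)\le E(N)$. This proves (1). ∎

*Proof of Corollary 1.3.* By [LMPTX23], a nef anti-log canonical divisor on a projective $\mathbb Q$-factorial lc threefold pair is numerically effective. Apply this to the pair $(Y,C)$ in Theorem 1.1(2). In the notation above, $M+N$ is then numerically effective. Since $X$ is $\mathbb Q$-factorial, so is its pushforward $-(K_X+B)$. ∎

*Proof of Corollary 1.4.* By the Lefschetz principle and Theorem 1.1, it suffices to show that $(X,B)$ is potentially log canonical. We use the uniform generation argument familiar from the study of non-nef loci [Mus13].

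Fix a prime divisor $E$ on a resolution $p\colon W\to X$. Choose a very ample divisor $H$ and an ample divisor $G$ on $W$ with $G-K_W-3H$ ample. After a generically finite base change and shrinking $T$, these data spread out, with $W$ smooth over $T$.

For a dense set of $t$, there is an effective $D_t\sim_{\mathbb Q}L_t$ with $E_t(D_t)\le A_{X,B}(E)$. Fix $m$ with $mL$ Cartier. Let $\mathfrak t$ be the multiplier ideal of $mp^*D_t$ in characteristic zero, and its test ideal in positive characteristic. Since $G-K_W-3H$ is ample, the sheaf
$$\mathfrak t\otimes\mathcal O_{W_t}(mp^*L_t+G_t)$$
is globally generated; see [Laz04, Proposition 9.4.26] and [Sch14, Theorem 4.3].

At the generic point of $E_t$, the ideal $\mathfrak t$ has order $\lfloor mE_t(D_t)\rfloor$. So $|mp^*L_t+G_t|$ has a member of multiplicity at most $mA_{X,B}(E)$ along $E_t$. The dimensions of the relevant spaces of sections are constant on a dense open subset of $T$. The same statement therefore holds on $W$. Letting $m\to\infty$ shows that $L$ is pseudoeffective and $\sigma_E(L)\le A_{X,B}(E)$. ∎

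## 6. Examples and questions

The first example shows that the nef part in Theorem 1.1 is necessary.

**Example 6.1.** Let $X$ be the ruled surface attached to the nonsplit self-extension of $\mathcal O$ on an elliptic curve. Let $S$ be its section with $S^2=0$. Then $-K_X\sim2S$ is nef, so $(X,0)$ is potentially log canonical. The only effective divisor in this numerical class is $2S$ [DPS94, Example 1.7]. Hence $X$ is not of Calabi–Yau type.

The second example shows that the boundary must be enlarged in Theorem 1.2.

**Example 6.2.** Let $X$ be the blow-up of $\mathbb P^2$ at ten very general points of a smooth cubic, and let $E$ be the strict transform of the cubic. Then $(X,E)$ is log Calabi–Yau, so $(X,0)$ is potentially log canonical. The only curve on which $-K_X$ is negative is $E$. It cannot be contracted to a point of a projective surface, because $\operatorname{Pic}X\to\operatorname{Pic}E$ is injective. Thus the $-K_X$-MMP does not exist. In Theorem 1.2 one can take $(Y,C)=(X,E)$.

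The restriction on the dimension enters only in Lemma 4.3 and Theorem 4.4. A positive answer to the following question would give Theorem 1.1 and Corollary 1.4 in all dimensions.

**Question 6.3.** Does the program of Proposition 4.1 terminate in every dimension?

## References

[BCHM10] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[BdFFU15] S. Boucksom, T. de Fernex, C. Favre, S. Urbinati, *Valuation spaces and multiplier ideals on singular varieties*, in Recent Advances in Algebraic Geometry, 2015.

[Bir19] C. Birkar, *Anti-pluricanonical systems on Fano varieties*, Ann. of Math. 190 (2019).

[BLX22] H. Blum, Y. Liu, C. Xu, *Openness of K-semistability for Fano varieties*, Duke Math. J. 171 (2022).

[CJKL] S. R. Choi, S. Jang, D. Kim, D.-W. Lee, *A valuative approach to the anticanonical minimal model program*, preprint.

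[CP16] S. R. Choi, J. Park, *Potentially non-klt locus and its applications*, Math. Ann. 366 (2016).

[DPS94] J.-P. Demailly, T. Peternell, M. Schneider, *Compact complex manifolds with numerically effective tangent bundles*, J. Algebraic Geom. 3 (1994).

[Fuj07] O. Fujino, *Special termination and reduction to pl flips*, in Flips for 3-folds and 4-folds, 2007.

[HLZ25] J. Han, J. Liu, Z. Zhuang, *Effective termination of general type MMPs in dimension at most five*, arXiv:2509.01501.

[HMX14] C. Hacon, J. McKernan, C. Xu, *ACC for log canonical thresholds*, Ann. of Math. 180 (2014).

[Hu14] Z. Hu, *Valuative multiplier ideals*, Pacific J. Math. 270 (2014).

[HW26] C. Hacon, P. Wang, *Termination of the Kähler MMP with scaling*, arXiv:2611.29683.

[JM12] M. Jonsson, M. Mustață, *Valuations and asymptotic invariants for sequences of ideals*, Ann. Inst. Fourier 62 (2012).

[Kaw91] Y. Kawamata, *On the length of an extremal rational curve*, Invent. Math. 105 (1991).

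[KL26] D. Kim, D.-W. Lee, *Structure of the anticanonical minimal model program for potentially klt pairs*, arXiv:2604.05369.

[KM98] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.

[Laz04] R. Lazarsfeld, *Positivity in algebraic geometry II*, Springer, 2004.

[LMPTX23] V. Lazić, S. Matsumura, T. Peternell, N. Tsakanikas, Z. Xie, *The nonvanishing problem for varieties with nef anticanonical bundle*, Doc. Math. 28 (2023).

[Mus13] M. Mustață, *The non-nef locus in positive characteristic*, in A Celebration of Algebraic Geometry, 2013.

[Sch14] K. Schwede, *A canonical linear system associated to adjoint divisors in characteristic $p>0$*, J. Reine Angew. Math. 696 (2014).

[Sho96] V. V. Shokurov, *3-fold log models*, J. Math. Sci. 81 (1996).

[SS10] K. Schwede, K. E. Smith, *Globally F-regular and log Fano varieties*, Adv. Math. 224 (2010).

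[Xu20] C. Xu, *A minimizing valuation is quasi-monomial*, Ann. of Math. 191 (2020).

[ZV26] *Zhou valuations, asymptotic jumping numbers and quasi-monomiality*, arXiv:2612.49227.
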